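\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{say}[theorem]{\!\!}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
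\newcommand{\hG}{{\tt h}_G}

\title{On infinitesimal saturation in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balaji, Deligne and Parameswaran determined the structure of the infinitesimally saturated subgroup schemes of a reductive group when the characteristic is at least the Coxeter number. We give a short proof of their theorem under the same hypotheses. The main point is that the Lie algebra of the unipotent radical of the reduced subgroup is cut out by trace conditions, which are linear and visibly invariant under the whole group scheme. Neither maximal subgroups of multiplicative type nor Yun's result on root systems are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field, and its characteristic $p$ is positive.

In \cite{S1} and \cite{S2}, Serre obtained semi-simplicity theorems by enlarging a given group to a saturated one. In \cite{De}, Deligne carried the theorem of \cite{S1} on tensor products over to group schemes which need not be smooth. His tool is a structure theorem \cite[1.7]{De} for infinitesimally saturated subgroup schemes $\fG$ of a product of general linear groups: $\fG^0_\red$ and its unipotent radical are normal in $\fG$, and $\fG^0/\fG^0_\red$ is of multiplicative type. In \cite[Theorem 2.5]{BDP}, Balaji, Deligne and Parameswaran proved this in any reductive group $G$, under a bound on $p$ given by the Coxeter number $\hG$. Their results on complete reducibility and on \'etale slices rest on it.

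In \cite{BDP}, the case where $\fG^0_\red$ is reductive is settled by a study of the big cell and a comparison of two homogeneous spaces. For the general case one chooses a maximal connected subgroup scheme $H\subset\fG$ of multiplicative type, splits its connected centralizer, and shows that its non-trivial weight spaces consist of nilpotent elements. This last step uses a result of Yun on root systems. The proof is then completed by the arguments of \cite[pages 594--599]{De}. Jeannin's later treatment \cite{Je}, with Springer isomorphisms in place of the exponential, also goes through the subgroups $H$, for which a general theory is now available in \cite{Sc}.

In this paper we prove the theorem of \cite{BDP}, stated below as \ref{main}, without these subgroups. Let $\fG$ be connected, and let $R$ be the unipotent radical of $K=\fG_\red$. In Section 2 we observe that every torus of $K$ acts trivially on the one-point scheme $\fG/K$. If $K$ is reductive, its normality follows at once. In Section 3 we show that for $p>\hG$ an element $y$ of $\Lie(\fG)$ belongs to $\Lie(R)$ if and only if
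\[
\Tr_V(y\,x_1\cdots x_m)=0
\]
for all representations $V$ of $G$, all $m\geq 0$ and all $x_i$ in $\Lie(\fG)$. These conditions are invariant under the group scheme $\fG$. Exponentiating, we find that $R$ is normal, and the reductive case applies to $\fG/R$.

From \cite{BDP} we keep Lemma \ref{tangent}, the intrinsic formulation \ref{reductive} of the reductive case, and the remark that a vector of non-zero weight for a torus is nilpotent. The idea of finding the central subgroup by means of automorphisms of $K$ comes from \cite[2.25]{De}. Lemma \ref{nagata} is a classical theorem of Nagata. The trace arguments adapt three devices familiar in characteristic $0$: Dickson's description of the radical of a matrix algebra, the commutator argument of Jacobson \cite{Jac}, and the usual proof of Chevalley's restriction theorem \cite[23.1]{Hu}. All of these are proved here in the form we need. We quote only standard facts on algebraic groups, Lie algebras and Weyl groups, and the existence of the exponential, which is needed to state the theorem.

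\section{Infinitesimal saturation and the reductive case}

\begin{say}\label{facts}
Algebraic groups are affine group schemes of finite type over $k$, and reductive groups are smooth and connected. Kernels, centers, normalizers and quotients are scheme-theoretic. Representations are finite dimensional. As $k$ is algebraically closed, ``of multiplicative type'' means diagonalizable.

An element $x$ of a $p$-Lie algebra is \emph{nilpotent} if $x^{[p^\ell]}=0$ for some $\ell$, and \emph{semi-simple} if it is a linear combination of the $x^{[p^\ell]}$ with $\ell\geq1$. An element of the Lie algebra of an algebraic group is the sum of a semi-simple and a nilpotent element of that Lie algebra which commute \cite[Ch.~2, 3.5]{SF}. In a representation of the group, they act respectively by a diagonalizable and a nilpotent operator. We also use the following facts.
\begin{enumerate}
\item[(a)] If $H'$ is a smooth subgroup of an algebraic group $H$, then $H\to H/H'$ is smooth, being an $H'$-torsor. Hence the tangent space of $H/H'$ at the origin is $\Lie(H)/\Lie(H')$.
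\item[(b)] For diagonalizable algebraic groups $D$ and $D'$, the scheme $\underline{\mathrm{Hom}}(D,D')$ is constant \cite[VIII, \S1]{SGA3}. A commutative algebraic group is the product of a diagonalizable group and a unipotent group \cite[IV, \S3, 1.1]{DG}.
\item[(c)] If $K$ is reductive, the union of its maximal tori is dense \cite[11.10, 13.17]{Bo}. Its center $Z(K)$ is diagonalizable, and $\underline{\mathrm{Aut}}(K)$ is a group scheme with identity component $K/Z(K)$ \cite[XXII, 4.1; XXIV, 1.3]{SGA3}.
\end{enumerate}
\end{say}

Let $G$ be a reductive group. We write $\hG$ for the maximum of the Coxeter numbers of the irreducible components of its root system, with $\hG=1$ for a torus.

\begin{assumption}\label{assume}
We have $p\geq\hG$, and the derived group of $G$ has an \'etale simply connected covering. (The second condition is automatic if $p>\hG$. See \ref{pgl} for the case where it fails.)
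\end{assumption}

\begin{say}\label{exp}
Let $\mathcal N\subset\Lie(G)$ and $\mathcal U\subset G$ be the varieties of nilpotent and of unipotent elements, with their reduced structure. Under \ref{assume} one has Serre's exponential, a $G$-equivariant isomorphism of schemes
\[
\exp:\mathcal N\longrightarrow\mathcal U
\]
(\cite[Theorem 3, page 21]{S2}; see also \cite[\S6]{BDP}). For $U$ the unipotent radical of a Borel subgroup, it restricts to an isomorphism of algebraic groups $(\Lie(U),\circ)\to U$ which is the identity on tangent spaces at the origin. Here $\circ$ is the Campbell--Hausdorff law, a Lie polynomial.
\end{say}

\begin{definition}[{\cite[1.5]{De}, \cite[2.4]{BDP}}]
A subgroup scheme $\fG$ of $G$ is \emph{infinitesimally saturated} if it contains the one-parameter group $t\mapsto\exp(tx)$ for each nilpotent $x$ in $\Lie(\fG)$.
\end{definition}

\begin{theorem}[Balaji--Deligne--Parameswaran]\label{main}
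Let $G$ satisfy \ref{assume}, and let $\fG$ be an infinitesimally saturated subgroup scheme of $G$. Put $K=\fG^0_\red$ and let $R$ be the unipotent radical of $K$. Suppose that $p>\hG$ or that $K$ is reductive.
\begin{enumerate}
\item[\rm(1)] Both $K$ and $R$ are normal in $\fG$, and $\fG^0/K$ is of multiplicative type.
\item[\rm(2)] When $K$ is reductive, $\fG^0$ has a connected central subgroup scheme $M$ of multiplicative type for which multiplication $M\times K\to\fG^0$ is a faithfully flat homomorphism.
\end{enumerate}
\end{theorem}

We treat reductive $K$ in this section, and the remaining case in Section 3. The Lie algebras of $\fG$, $K$ and $R$ are denoted by $\fg$, $\fk$ and $\fr$.

Since $\mathbb G_a$ is connected, $\fG^0$ is infinitesimally saturated. Every element of $\fG(k)$ normalizes $K$ and $R$, and $\fG$ is a disjoint union of translates of $\fG^0$ by such elements. So $K$ and $R$ are normal in $\fG$ once they are normal in $\fG^0$. \emph{From now on $\fG$ is connected.}

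\begin{lemma}\label{tangent}
If $\fG$ is infinitesimally saturated, then $\fk$ contains all nilpotent elements of $\fg$.
\end{lemma}

\begin{proof}
Such an element $x$ is the derivative at $0$ of $t\mapsto\exp(tx)$. This morphism has reduced source, so it lands in $K$.
\end{proof}

When $K$ is reductive we have $R=1$, and \ref{main} results from \ref{tangent} and the next statement, in which $p$ is arbitrary.

\begin{theorem}[{cf.\ \cite[2.7]{BDP}}]\label{reductive}
Let $\fG$ be a connected algebraic group. Suppose that $K=\fG_\red$ is reductive and that $\fk$ contains all nilpotent elements of $\fg$. Then $K$ is normal, and $\fG=MK$ for a connected central diagonalizable subgroup scheme $M$. In particular $\fG/K$ is diagonalizable.
\end{theorem}

We first recall Nagata's theorem, with a proof (cf.\ \cite[IV, \S3, 3.7]{DG}, \cite[2.8]{BDP}).

\begin{lemma}\label{nagata}
A connected algebraic group $M$ whose Lie algebra has no non-zero nilpotent element is diagonalizable.
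\end{lemma}

\begin{proof}
A connected commutative subgroup scheme of $M$ is diagonalizable by \ref{facts}(b), since its unipotent factor is connected and has zero Lie algebra. So it suffices to prove that $M$ is commutative.

All elements of $\Lie(M)$ are semi-simple. If $y$ is an eigenvector of $\ad x$, then $(\ad y)^2x=0$, whence $[y,x]=0$ because $\ad y$ is diagonalizable. Thus $\Lie(M)$ is commutative, and has a basis of elements satisfying $e^{[p]}=e$ \cite[Ch.~2, 3.6]{SF}. Write $M_r$ for the $r$-th Frobenius kernel, a normal subgroup scheme of $M$. As $M_1$ is determined by its $p$-Lie algebra, it is a power of $\mu_p$. The $r$-th Frobenius embeds $M_{r+1}/M_r$ in $M_1^{(p^r)}$, so this quotient is diagonalizable.

We show by induction that $M_r$ is central in $M$, starting from $M_0=1$. If $M_r$ is central, it is diagonalizable. By \ref{facts}(b) the connected group $M$ acts trivially on $M_{r+1}/M_r$. The commutator therefore defines a morphism $M\to\underline{\mathrm{Hom}}(M_{r+1}/M_r,M_r)$, which is trivial, again by \ref{facts}(b). Hence $M_{r+1}$ is central. The center of $M$ thus contains every infinitesimal neighbourhood of the identity. It is therefore open, and equal to $M$.
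\end{proof}

\begin{proof}[Proof of \ref{reductive}]
The scheme $\fG/K$ has a single point, so it is the spectrum of a finite local $k$-algebra $A$. Let $\fm$ be the maximal ideal. A maximal torus $T$ of $K$ acts on $\fG/K$ by left translations, and this is also the action induced by conjugation on $\fG$. By \ref{facts}(a), the $T$-module $\fm/\fm^2$ is dual to $\fg/\fk$.

If $x\in\fg$ has weight $\beta\neq0$ for $T$, then $x^{[p^\ell]}$ has weight $p^\ell\beta$, and so vanishes for large $\ell$. Hence $x\in\fk$. It follows that $T$ acts trivially on $\fm/\fm^2$, and then on every $\fm^i/\fm^{i+1}$. Representations of $T$ being semi-simple, it acts trivially on $A$.

The kernel of the action of $\fG$ on $\fG/K$ is a closed normal subgroup scheme contained in $K$. We have just seen that it contains all maximal tori of $K$. Their union is dense and $K$ is reduced, so the kernel is $K$. This proves that $K$ is normal.

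Let $C$ be the kernel of the conjugation map $\fG\to\underline{\mathrm{Aut}}(K)$, and put $M=C^0$. By \ref{facts}(c), the groups $\fG$ and $K$ have the same image under this map, so $\fG=CK$. The group $\fG/MK$ is connected and is a quotient of the \'etale group $C/C^0$. Hence $\fG=MK$. A nilpotent element of $\Lie(M)$ lies in $\Lie(M)\cap\fk\subset\Lie(Z(K))$, and is therefore zero. By \ref{nagata}, $M$ is diagonalizable. It commutes with itself and with $K$, so it is central.
\end{proof}

\begin{remark}\label{pgl}
Suppose that $p=\hG$ and that the simply connected covering $\widetilde G$ of the derived group is not \'etale. In \cite[2.19]{BDP}, infinitesimal saturation of $\fG$ is then defined as that of its inverse image in $\widetilde G$. Our proof covers this case too. A nilpotent $x\in\fg$ is tangent to the unipotent radical of a Borel subgroup of $G$ \cite[14.26]{Bo}, and this radical lifts isomorphically to $\widetilde G$. So $x$ has a nilpotent lift $\widetilde x$, which is tangent to the inverse image of $\fG$. Projecting $t\mapsto\exp(t\widetilde x)$ to $G$ gives $x\in\fk$. Thus \ref{reductive} applies when $K$ is reductive.
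\end{remark}

\section{Traces, and end of the proof of the structure theorem \ref{main}}

\emph{Until the end of \ref{finish} we assume $p>\hG$.} If $G$ is a torus, so is $K$, and Section 2 applies. We may therefore assume $\hG\geq2$, so that $p$ is odd.

For a representation $V$ of $G$ and elements $x_i$ of $\Lie(G)$, we write $\Tr_V(x_1\cdots x_m)$ for the trace of the product of the operators by which the $x_i$ act on $V$.

\begin{say}\label{weyl}
Let $T$ be a maximal torus of $G$, with character group $X$ and Weyl group $W$. We identify $X\otimes k$ with the dual of $\Lie(T)$. The bound on $p$ is used through the following well-known fact:
\begin{quote}
$p$ does not divide $|W|$, and the algebra $\Sym(X\otimes k)^W$ is generated by homogeneous elements of degree less than $p$.
\end{quote}
Indeed, $\Sym(X\otimes\mathbb Q)^W$ is a polynomial algebra on homogeneous generators whose degrees are at most $\hG$ and have product $|W|$ \cite[V, \S5.3, \S6.2]{Bou}. So $|W|$ is prime to $p$. A finite reflection group of order prime to the characteristic has a polynomial algebra of invariants \cite[V, \S5.3]{Bou}, and this applies to $\Sym(X\otimes k)^W$. Averaging over $W$ is a projector defined over $\mathbb Z_{(p)}$. The two algebras therefore have the same Hilbert series, and their generators have the same degrees.
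\end{say}

For $G=\GL(V)$ with $\dim V<p$, the next lemma is immediate from Newton's identities.

\begin{lemma}\label{newton}
Let $x\in\Lie(G)$. If $\Tr_V(x^d)=0$ for every representation $V$ of $G$ and every $d\geq1$, then $x$ is nilpotent.
\end{lemma}

\begin{proof}
The semi-simple part $s$ of $x$ satisfies the same hypothesis, and lies in $\Lie(T)$ for some maximal torus $T$ \cite[11.8]{Bo}. Fix $d$ with $0<d<p$. The additive map $\mathbb Z[X]\to k$ given by $e^\lambda\mapsto\lambda(s)^d$ sends the character of $V$ to $\Tr_V(s^d)=0$. The characters of representations span $\mathbb Z[X]^W$ \cite[II, 5.8]{Jan}, so this map kills $\sum_w e^{w\lambda}$ for every $\lambda\in X$. In other words,
\begin{equation}\label{average}
\sum_{w\in W}(wf)(s)=0
\end{equation}
for $f=\lambda^d$. These powers span $\Sym^d(X\otimes k)$, because $d!\neq0$ in $k$ and
\[
d!\,\lambda_1\cdots\lambda_d=\sum_{I\subset\{1,\dots,d\}}(-1)^{d-|I|}\Big(\sum_{i\in I}\lambda_i\Big)^d .
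\]
So \eqref{average} holds for all $f$ homogeneous of degree $d$. For invariant $f$ it reads $|W|f(s)=0$. By \ref{weyl}, all homogeneous invariants of positive degree vanish at $s$. The invariants of a finite group separate its orbits, hence $s=0$.
\end{proof}

\begin{definition}
For a Lie subalgebra $\fa$ of $\Lie(G)$, let $\nil(\fa)$ be the vector space of those $y\in\fa$ for which
\[
\Tr_V(y\,x_1\cdots x_m)=0
\]
for all representations $V$ of $G$, all $m\geq0$ and all $x_1,\dots,x_m\in\fa$.
\end{definition}

By a \emph{nil ideal} of $\fa$ we mean an ideal whose elements are nilpotent in $\Lie(G)$.

\begin{lemma}\label{radical}
Let $\fa$ be a Lie subalgebra of $\Lie(G)$.
\begin{enumerate}
\item[\rm(1)] A subgroup scheme of $G$ which stabilizes $\fa$ stabilizes $\nil(\fa)$.
\item[\rm(2)] If $z\in\Lie(G)$ and $[z,\fa]\subset\fa$, then $[z,\nil(\fa)]\subset\nil(\fa)$.
\item[\rm(3)] $\nil(\fa)$ is the largest nil ideal of $\fa$.
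\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\nil(\fa)$ and $x_1,\dots,x_m\in\fa$.

(1) Let $g$ be a point of the subgroup scheme with values in a commutative $k$-algebra $A$. The $g^{-1}x_ig$ lie in $\fa\otimes A$, so by multilinearity
\[
\Tr_V\big((gyg^{-1})\,x_1\cdots x_m\big)=\Tr_V\big(y\,(g^{-1}x_1g)\cdots(g^{-1}x_mg)\big)=0
\]
in $A$. Expanding $gyg^{-1}\in\fa\otimes A$ in a $k$-basis of $A$, we see that it lies in $\nil(\fa)\otimes A$.

(2) The commutator of $z$ with $yx_1\cdots x_m$ has trace zero, whence
\[
\Tr_V([z,y]\,x_1\cdots x_m)=-\sum_i\Tr_V(y\,x_1\cdots[z,x_i]\cdots x_m)=0.
\]

(3) By (2), $\nil(\fa)$ is an ideal. Taking all $x_i$ equal to $y$ and applying \ref{newton}, we see that it is a nil ideal. Conversely, let $\mathfrak b$ be a nil ideal, $V$ a representation of $G$, and $L$ a composition factor of $V$ as an $\fa$-module. By Engel's theorem the subspace of $L$ killed by $\mathfrak b$ is non-zero. It is an $\fa$-submodule, so it is all of $L$. For $b\in\mathfrak b$, the operator $bx_1\cdots x_m$ is thus zero on every composition factor, and has trace zero on $V$. Hence $\mathfrak b\subset\nil(\fa)$.
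\end{proof}

We return to the connected, infinitesimally saturated subgroup scheme $\fG$ of $G$.

\begin{lemma}\label{ideal}
$\fk$ is an ideal of $\fg$.
\end{lemma}

\begin{proof}
By \ref{tangent} and the Jordan decomposition, $\fg$ is spanned by $\fk$ and by semi-simple elements. It is thus enough to show that $[s,\fg]\subset\fk$ for $s\in\fg$ semi-simple. The space $[s,\fg]$ is spanned by elements $x\in\fg$ such that $[s,x]=cx$ with $c\neq0$. For such an $x$, for any $V$ and for $d\geq1$,
\[
c\,\Tr_V(x^d)=\Tr_V([s,x]\,x^{d-1})=\Tr_V(s\,x^d)-\Tr_V(x\,s\,x^{d-1})=0 .
\]
So $x$ is nilpotent by \ref{newton}, and lies in $\fk$ by \ref{tangent}.
\end{proof}

\begin{proposition}\label{key}
We have $\fr=\nil(\fk)=\nil(\fg)$. In particular, $\fr$ is stable under the group scheme $\fG$.
\end{proposition}

\begin{proof}
The first equality is standard for odd $p$ (cf.\ \cite{Va}); here is the argument. Since $\fr$ is a nil ideal of $\fk$, it is contained in $\nil(\fk)$. By \ref{radical} and \ref{facts}(a), the quotient $\mathfrak n=\nil(\fk)/\fr$ is an ideal of $\Lie(K/R)$ which consists of nilpotent elements and is stable under the reductive group $K/R$. Let $S$ be a maximal torus of $K/R$. Then $\mathfrak n\cap\Lie(S)=0$, so $\mathfrak n$ is a sum of root spaces. If it contained a root vector $e_\alpha$, it would contain $[e_\alpha,e_{-\alpha}]$, and hence $d\alpha^\vee(1)\in\Lie(S)$. This element is non-zero, since $d\alpha$ takes the value $2$ on it. Therefore $\mathfrak n=0$.

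By \ref{ideal} and \ref{radical}(2), $\nil(\fk)$ is a nil ideal of $\fg$, so $\nil(\fk)\subset\nil(\fg)$. By \ref{tangent}, $\nil(\fg)$ is contained in $\fk$. It is then a nil ideal of $\fk$, which gives the opposite inclusion. The last assertion is \ref{radical}(1) for $\fa=\fg$.
\end{proof}

\begin{say}\label{finish}
\emph{End of the proof of \ref{main}.} The group $R$ is smooth, connected and unipotent, so it lies in the unipotent radical $U$ of a Borel subgroup of $G$. The Lie subalgebra $\fr$ of $\Lie(U)$ is a subgroup for the law $\circ$. Hence $E=\exp(\fr)$ is a smooth connected unipotent subgroup of $G$, of the same dimension as $R$. Infinitesimal saturation gives $E(k)\subset\fG(k)$, and so $E\subset K$.

By \ref{key}, the closed subscheme $\fr$ of $\mathcal N$ is stable under $\fG$. As $\exp$ is an equivariant isomorphism of schemes, $\fG$ normalizes $E$. In particular $E$ is normal in $K$, so $E\subset R$. Comparing dimensions, we get $E=R$. Thus $R$ is normal in $\fG$.

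The connected group $\fG/R$ has the reductive group $K/R$ as its reduced subgroup, and its Lie algebra is $\fg/\fr$ by \ref{facts}(a). Suppose that $x\in\fg$ has nilpotent image in $\fg/\fr$. Then some $x^{[p^\ell]}$ lies in $\fr$, so $x$ is nilpotent and belongs to $\fk$. Theorem \ref{reductive} therefore applies to $\fG/R$. It shows that $K/R$ is normal in $\fG/R$ with diagonalizable quotient. So $K$ is normal in $\fG$ and $\fG/K$ is diagonalizable. This proves (1), and (2) was proved in Section 2. \qed
\end{say}

\begin{example}
The group of \cite[Example 3.7]{BDP} shows where the argument stops when $p=\hG$. Let $V=k[u]/(u^p-1)$ and $G=\GL(V)$. Let $\fG=\mu_p\ltimes N$, where $\mu_p$ acts on $V$ by rescaling $u$, and $N$ is the group scheme of units $f$ of $V$ with $f^p=1$, acting by multiplication. With $s=u\,d/du$, we have $\fg=ks\oplus V$ and $\fk=(u-1)V$.

A nilpotent $x\in\fg$ maps to zero in $\Lie(\mu_p)$, so it commutes with the units of $V$. By equivariance, so does $\exp(tx)$. The latter is thus multiplication by a unipotent unit, and $\fG$ is infinitesimally saturated. Now $[s,u]=u$, so all $\Tr_{V'}(u^d)$, for $V'$ a representation of $G$ and $d\geq1$, vanish as in \ref{ideal}. But $u^p=1$, and \ref{newton} fails. Since $[s,u-1]=u\notin\fk$, the subgroup $K$ is not normal.

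The same holds with any Springer isomorphism in place of $\exp$. The normality assertion of \cite[Theorem 1.1]{Je}, stated in the arXiv version for all separably good primes, therefore needs a restriction which excludes this example.
\end{example}

\begin{thebibliography}{SGA3}

\bibitem[BDP]{BDP} V. Balaji, P. Deligne and A.\,J. Parameswaran, \emph{On complete reducibility in characteristic $p$}, with an appendix by Z. Yun, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Article 3; arXiv:1607.08564.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, 1968.

\bibitem[De]{De} P. Deligne, \emph{Semi-simplicit\'e de produits tensoriels en caract\'eristique $p$}, Invent. Math. \textbf{197} (2014), 587--611.

\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

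\bibitem[Hu]{Hu} J.\,E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[Jac]{Jac} N. Jacobson, \emph{Rational methods in the theory of Lie algebras}, Ann. of Math. \textbf{36} (1935), 875--881.

\bibitem[Jan]{Jan} J.\,C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Je]{Je} M. Jeannin, \emph{Integration questions in separably good characteristics}, arXiv:2102.13077.

\bibitem[Sc]{Sc} D. Sercombe, \emph{Maximal toroids and Cartan subgroups of algebraic groups}, arXiv:2601.16162.

\bibitem[S1]{S1} J.-P. Serre, \emph{Sur la semi-simplicit\'e des produits tensoriels de repr\'esentations de groupes}, Invent. Math. \textbf{116} (1994), 513--530.

\bibitem[S2]{S2} J.-P. Serre, \emph{Moursund Lectures}, University of Oregon, 1998.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Mathematics 151--153, Springer, 1970.

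\bibitem[SF]{SF} H. Strade and R. Farnsteiner, \emph{Modular Lie algebras and their representations}, Marcel Dekker, 1988.

\bibitem[Va]{Va} A. Vasiu, \emph{Normal, unipotent subgroup schemes of reductive groups}, C. R. Acad. Sci. Paris, Ser. I \textbf{341} (2005), 79--84.

\end{thebibliography}

\end{document}
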